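\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of non-existence and strong ill-posedness in $C^{k,\beta}$ for the generalized SQG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C\'ordoba and Mart\'inez-Zoroa proved that the generalized Surface Quasi-geostrophic equation with velocity of order $\gamma\in(0,1)$ is strongly ill-posed in $C^{k,\beta}(\R^2)$ for $k+\beta>1+\gamma$, and that a solution with small initial data can lie outside this space at every positive time of an arbitrarily long interval. We give a short proof of both theorems, for all $k\geq1$ and $\beta\in(0,1]$ in this range and with the same Sobolev regularity of the solutions. Besides local existence in $H^s$, it uses van der Corput's lemma, one $L^2$ energy estimate and the Arzel\`a--Ascoli theorem.
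\end{abstract}

\section{Introduction}

We study the generalized Surface Quasi-geostrophic equation ($\gamma$-SQG)
\begin{equation}\label{gSQG}
\partial_t w+v(w)\cdot\nabla w=0,\qquad v(w)=(v_1(w),v_2(w))=\nabla^{\perp}\Lambda^{\gamma-1}w,
\end{equation}
for a scalar $w:\R^2\times[0,T]\to\R$. Here $\nabla^\perp=(-\partial_2,\partial_1)$, $\Lambda=(-\Delta)^{1/2}$ and $\gamma\in(0,1)$, so the velocity has $\gamma$ fewer derivatives than the scalar. For $s>2+\gamma$, a \emph{solution in $H^s$} is a solution with $\sup_{t\in[0,T]}\|w(t)\|_{H^s}<\infty$.

The value $\gamma=-1$ would give the 2D Euler equations, and $\gamma=0$ the SQG equation \cite{CMT}. For $\gamma\in(0,1)$, local solutions were constructed in $H^4$ in \cite{CCCGW} and in $H^s$, $s>2+\gamma$, in \cite{HKZ} (see also \cite{Li}). Ill-posedness in Sobolev spaces of lower order is treated in \cite{CMZ1,JK} for SQG and in \cite{CLMZ} for $\gamma$-SQG.

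In H\"older spaces the sign of $\gamma$ matters. For $\gamma\leq0$ there are local well-posedness results with non-integer exponents \cite{Wu,CJK}, while integer exponents lead to ill-posedness for Euler \cite{BL,EM} and for SQG \cite{CMZ1}. For $\gamma\in(0,1)$, C\'ordoba and Mart\'inez-Zoroa \cite{CMZ2} showed that well-posedness fails for every exponent above $1+\gamma$. The cause is dispersion in the linearized equation. Dispersion was later used to prove ill-posedness for patches by Kiselev and Luo \cite{KL}, and for still more singular velocities by Chae, Jeong and Oh \cite{CJO}. We are not aware of another proof of the results of \cite{CMZ2}.

\subsection{Main results}

We give a new proof of the two main theorems of \cite{CMZ2}. Throughout the paper $k\geq1$ is an integer, $\beta\in(0,1]$, $\gamma\in(0,1)$, and
\begin{equation}\label{range}
\sigma:=k+\beta>1+\gamma,\qquad 2+\gamma<s<\sigma+1 .
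\end{equation}

\begin{theorem}[Strong ill-posedness]\label{thm1}
Let $T,t_*,\epsilon,K>0$. There is $w_0\in C_c^\infty(\R^2)$ with $\|w_0\|_{C^{k,\beta}}\leq\epsilon$ for which (\ref{gSQG}) has a unique solution in $H^s$ on $[0,\max(T,t_*)]$, and this solution satisfies
$$\|w(t_*)\|_{C^{k,\beta}}\geq K.$$
\end{theorem}

\begin{theorem}[Non-existence]\label{thm2}
Let $T,\epsilon>0$. There is $w_0\in H^s\cap C^\infty(\R^2)$ with $\|w_0\|_{C^{k,\beta}}\leq\epsilon$ for which (\ref{gSQG}) has a unique solution in $H^s$ on $[0,T]$, and this solution satisfies
$$\|w(t)\|_{C^{k,\beta}}=\infty\quad\text{for every }t\in(0,T].$$
\end{theorem}

\begin{remark}
Theorems 1.1 and 1.2 of \cite{CMZ2} are the cases $s=\sigma+1-\delta$ and $s=\sigma+1-\frac32\delta$, where $\delta\in(0,\frac12)$ and $\sigma-2\delta>1+\gamma$. Both values of $s$ satisfy (\ref{range}). Since the data are smooth, the case $\beta=1$ also covers $C^{k+1}$.
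\end{remark}

\subsection{Strategy of the proof}

We keep the mechanism and the general plan of \cite{CMZ2}. A radial steady state of size $N^{-\gamma}$ acts dispersively on a perturbation of frequency $N$, whose phases are arranged to line up at a chosen time. This gives an approximate solution, called a pseudo-solution in \cite{CMZ2}, with large norm during a short time window. Distant pieces whose windows cover $(0,T]$ then give non-existence; the use of distant pieces goes back to Bourgain and Li \cite{BL}. We carry out each of the three steps differently.

\emph{The pseudo-solution.} We take a steady state $b$ with $v(b)(0)=0$ and $\nabla b(0)=e_2=(0,1)$, and set
$$\bar w_N(x,t)=aN^{-\gamma}b(x)+N^{-\sigma}u(Nx,t),\qquad\text{where}\quad \partial_tu+a\,v_2(u)=0 .$$
The profile $u$ does not depend on $N$ and solves an equation with constant coefficients. Hence the error is found by counting powers of $N$, and no expansion of the velocity kernel is needed. The growth of $u$ is dispersive decay read backwards in time, as in the dispersive blow-up of Bona and Saut \cite{BS}. It replaces the trigonometric sums of \cite{CMZ2}.

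\emph{The true solution.} We bound its H\"older norm from below by pairing it with a single test function. It is therefore enough to compare it with $\bar w_N$ in $L^2$, and no derivative of the difference is estimated. Test function arguments in the same spirit appear in \cite{KL,CJO}.

\emph{The gluing.} We do not estimate the interaction between the pieces. By compactness, the pairing with a fixed test function hardly changes if the initial data are modified far enough away.

\subsection{Outline of the paper}

Section 2 contains the notation and the two results that we quote. Section 3 proves two stability properties of (\ref{gSQG}). The pseudo-solutions are built in Section 4, and Theorems \ref{thm1} and \ref{thm2} are deduced in Section 5.

\section{Preliminaries and notation}

Functions of $x$ are real valued, $\langle f,g\rangle=\int_{\R^2}fg\,dx$, and $D_R=\{|x|<R\}$. We fix $T>0$ and a radial function $\chi\in C_c^\infty(D_2)$ with $\chi\geq0$ and $\chi=1$ on $D_1$.

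\subsection{H\"older norms}

Let $Z$ be the set of test functions
$$\zeta=|h|^{-\beta}\,\partial^\alpha\big(\theta(\cdot+h)-\theta\big),\qquad |\alpha|=k,\quad h\in\R^2\setminus\{0\},\quad \theta\in C_c^\infty,\quad\|\theta\|_{L^1}\leq1 .$$
For a continuous function $f$ put
$$[f]:=\sup_{\zeta\in Z}\langle f,\zeta\rangle=\sup_{\zeta\in Z}|\langle f,\zeta\rangle|\in[0,\infty].$$
If $f\in C^k$, integration by parts shows that this is the usual seminorm,
$$[f]=\max_{|\alpha|=k}\ \sup_{x\neq x'}\frac{|\partial^\alpha f(x)-\partial^\alpha f(x')|}{|x-x'|^\beta}.$$
We write $\|f\|_{C^k}=\max_{|\alpha|\leq k}\|\partial^\alpha f\|_{L^\infty}$ and $\|f\|_{C^{k,\beta}}=\|f\|_{C^k}+[f]$, with value $\infty$ if $f\notin C^{k}$. Note that $\|f\|_{C^{k,\beta}}\leq C\|f\|_{C^{k+1}}$. Replacing $(\theta,h)$ by $(N^2\theta(N\cdot),h/N)$, we see that for $\zeta\in Z$ and $N>0$
\begin{equation}\label{zetaN}
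\zeta_N:=N^{\sigma+2}\zeta(N\cdot)\in Z,\qquad \|\zeta_N\|_{L^2}=N^{\sigma+1}\|\zeta\|_{L^2}.
\end{equation}

\subsection{The velocity}

The operator $v$ has symbol $im(\xi)$, where $m(\xi)=|\xi|^{\gamma-1}(-\xi_2,\xi_1)$. Thus $v_1$ and $v_2$ are skew-adjoint. Moreover
\begin{equation}\label{holderm}
|m(\xi)-m(\xi')|\leq C|\xi-\xi'|^\gamma .
\end{equation}
This follows from $|\nabla m(\xi)|\leq C|\xi|^{\gamma-1}$ if $|\xi-\xi'|<|\xi|/2$, and from $|m(\xi)|=|\xi|^\gamma$ otherwise.

Let $X$ be the space of functions of $t\in[0,T]$ that are bounded with values in $H^s$ and Lipschitz with values in $L^2$. Since $\|v(w)\cdot\nabla w\|_{L^2}\leq C\|w\|_{H^s}^2$, a distributional solution of (\ref{gSQG}) that is bounded in $H^s$ belongs to $X$. By interpolation and Sobolev embedding, $w$, $\nabla w$ and $v(w)$ are then continuous in $(x,t)$ and bounded by $C\sup_t\|w(t)\|_{H^s}$. In particular (\ref{gSQG}) holds at every point.

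\subsection{Two known results}

The first is local existence in $H^s$ for $s>2+\gamma$ \cite{HKZ}, which is also an input in \cite{CMZ2}: \emph{there are $T_1,M>0$ such that every $f$ with $\|f\|_{H^s}\leq1$ is the initial value of a solution of (\ref{gSQG}) on $[0,T_1]$ with $\|w(t)\|_{H^s}\leq M$.} Put $\rho=\min(T_1/T,1/M)$. The equation is invariant under $w\mapsto\rho w(x,\rho t)$, so every element of
$$\mathcal B:=\{f\in H^s:\|f\|_{H^s}\leq\rho\}$$
is the initial value of a solution on $[0,T]$ with
\begin{equation}\label{apriori}
\sup_{t\in[0,T]}\|w(t)\|_{H^s}\leq1 .
\end{equation}

The second is van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein}: \emph{if $\varphi$ is real and smooth on an interval $J$, $|\varphi''|\geq\mu>0$ on $J$, and $A\in C_c^\infty(J)$, then, with an absolute constant $C$,}
\begin{equation}\label{vdc}
\Big|\int_Je^{i\varphi(r)}A(r)\,dr\Big|\leq C\mu^{-1/2}\|A'\|_{L^1}.
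\end{equation}

\section{Stability of solutions}

We start with the only energy estimate of the paper. It rests on the cancellation found in \cite{CCCGW}, which is used in the same way in \cite{CMZ2}.

\begin{lemma}\label{stability}
Let $w$ be a solution satisfying (\ref{apriori}). Let $\bar w\in X$ have the same initial value, and put $F=\partial_t\bar w+v(\bar w)\cdot\nabla\bar w$. Then
$$\sup_{t\in[0,T]}\|\bar w(t)-w(t)\|_{L^2}\leq C\|F\|_{L^\infty(0,T;L^2)},$$
where $C$ depends only on $\gamma$, $s$ and $T$.
\end{lemma}

\begin{proof}
The difference $W=\bar w-w$ satisfies
$$\partial_tW+v(\bar w)\cdot\nabla W+v(W)\cdot\nabla w=F .$$
Pair this with $W$. The second term drops out because $v(\bar w)$ is divergence free. For the third, let $g=\partial_jw$ with $j\in\{1,2\}$. Skew-adjointness gives
$$2\langle g\,v_j(W),W\rangle=\langle g\,v_j(W)-v_j(gW),W\rangle .$$
By (\ref{holderm}), the Fourier transform of $g\,v_j(W)-v_j(gW)$ is bounded pointwise by $C(|\xi|^\gamma|\hat g|)*|\hat W|$. Young's inequality yields
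$$|\langle v(W)\cdot\nabla w,W\rangle|\leq C\big\||\xi|^{1+\gamma}\hat w\big\|_{L^1}\|W\|_{L^2}^2\leq C\|W\|_{L^2}^2,$$
where the last step uses Cauchy--Schwarz, $s>2+\gamma$ and (\ref{apriori}). Therefore $\frac{d}{dt}\|W\|_{L^2}^2\leq C\|W\|_{L^2}^2+\|F\|_{L^2}^2$, and Gronwall's inequality finishes the proof.
\end{proof}

Taking $F=0$ shows that the solution in $H^s$ with initial value $f\in\mathcal B$ is unique. We denote it by $\Phi_tf$. By uniqueness, $\Phi_t$ commutes with translations. The next lemma says that distant changes of the data have little effect.

\begin{lemma}\label{locality}
Given $f\in\mathcal B$ and $\zeta\in C_c^\infty$, there is $r>0$ such that
$$|\langle\Phi_tg-\Phi_tf,\zeta\rangle|\leq1$$
for all $t\in[0,T]$ and all $g\in\mathcal B$ with $g=f$ on $D_r$.
\end{lemma}

\begin{proof}
Otherwise there are $g_n\in\mathcal B$, equal to $f$ on $D_n$, such that $w_n(t)=\Phi_tg_n$ satisfies $\sup_t|\langle w_n(t)-\Phi_tf,\zeta\rangle|>1$. By (\ref{apriori}) and the equation, $w_n$, $\nabla w_n$ and $\partial_tw_n$ are uniformly bounded. So a subsequence converges locally uniformly on $\R^2\times[0,T]$ to a function $w$, and $w(0)=f$.

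For each $t$, (\ref{apriori}) implies that $w_n(t)\rightharpoonup w(t)$ in $H^s$. Hence $\|w(t)\|_{H^s}\leq1$ and $v(w_n(t))\rightharpoonup v(w(t))$ in $L^2$. In the product $w_nv(w_n)$ one factor converges locally uniformly and the other weakly, with bounds independent of $t$. We can thus pass to the limit in $\partial_tw_n+\operatorname{div}(w_nv(w_n))=0$ in the sense of distributions. Uniqueness gives $w(t)=\Phi_tf$. Then $\langle w_n(t)-\Phi_tf,\zeta\rangle\to0$ uniformly in $t$ along the subsequence, a contradiction.
\end{proof}

\section{The pseudo-solutions and their properties}

We need a steady state and a profile. The steady state should have a stagnation point at which its gradient does not vanish.

\begin{lemma}\label{steady}
There is $b\in\bigcap_{n\geq 0}H^n$ such that $v(b)\cdot\nabla b=0$ and
\begin{equation}\label{taylor}
|v(b)(x)|+|\nabla b(x)-e_2|\leq C|x|\qquad\text{for all }x\in\R^2 .
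\end{equation}
\end{lemma}

\begin{proof}
The function $b_0=\Lambda^{1-\gamma}\chi$ is radial and lies in every $H^n$. Its velocity is $\nabla^\perp\chi$, which is orthogonal to $\nabla b_0$ and vanishes for $|x|>2$. In that region the integral formula for the fractional Laplacian reads
$$b_0(x)=-c_\gamma\int_{\R^2}\frac{\chi(y)}{|x-y|^{3-\gamma}}\,dy,\qquad c_\gamma>0 .$$
This is negative and tends to $0$ at infinity, so $\partial_2b_0(x_0)\neq0$ at some point $x_0=(0,r)$ with $r>2$. Also $\partial_1b_0(x_0)=0$ by symmetry. The steady state $b=b_0(\cdot+x_0)/\partial_2b_0(x_0)$ has $v(b)(0)=0$ and $\nabla b(0)=e_2$. Since $v(b)$ and $\nabla b$ are Lipschitz, (\ref{taylor}) follows.
\end{proof}

The profile should start small and focus at a prescribed time.

\begin{lemma}\label{profile}
Given $\epsilon,K,t_*>0$, there are $a>0$ and a function $u(y,t)$, smooth in $t\in\R$ with values in the Schwartz class, such that
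$$\partial_tu+a\,v_2(u)=0,\qquad [u(0)]<\epsilon,\qquad [u(t_*)]>K .$$
\end{lemma}

\begin{proof}
We have $m_2(\xi_1,0)=\xi_1^\gamma$ for $\xi_1>0$, so $\partial_1^2m_2(1,0)=\gamma(\gamma-1)\neq0$. As $m_2$ is odd, there is a small square $Q$ centered at $(1,0)$ such that $|\partial_1^2m_2|\geq c>0$ on $Q\cup(-Q)$. Choose $\hat\psi\in C_c^\infty(Q\cup(-Q))$ real, even and not identically zero. Then $\psi$ is real and is not a polynomial, so $[\psi]>0$. After multiplying $\psi$ by a constant we have $[\psi]>K$. Define
$$u(y,t)=\frac1{(2\pi)^2}\int_{\R^2}e^{i(y\cdot\xi-a(t-t_*)m_2(\xi))}\hat\psi(\xi)\,d\xi .$$
This function is real, has the stated regularity, solves the equation, and equals $\psi$ at time $t_*$. At time $0$, differentiate under the integral, apply (\ref{vdc}) in $\xi_1$ on each of the two squares, and integrate in $\xi_2$. This gives
$$[u(0)]\leq C\|u(0)\|_{C^{k+1}}\leq C_\psi\,(at_*)^{-1/2},$$
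which is less than $\epsilon$ for large $a$.
\end{proof}

Given $b$, $a$ and $u$ as above, we define for $N\geq1$
\begin{equation}\label{pseudo}
\bar w_N=aN^{-\gamma}b+p_N,\qquad p_N(x,t)=N^{-\sigma}u(Nx,t).
\end{equation}
Clearly $\bar w_N\in X$. From now on constants may depend on $b$, $a$, $u$ and $T$, but not on $N$.

\begin{lemma}\label{source}
Let $\kappa=\min(\gamma,\sigma-1-\gamma)>0$. The source term $F_N=\partial_t\bar w_N+v(\bar w_N)\cdot\nabla\bar w_N$ satisfies
$$\sup_{t\in[0,T]}\|F_N(t)\|_{L^2}\leq CN^{-\sigma-1-\kappa}.$$
\end{lemma}

\begin{proof}
Write $y=Nx$. By homogeneity, $v(p_N)=N^{\gamma-\sigma}v(u)(y,t)$ and $\nabla p_N=N^{1-\sigma}\nabla u(y,t)$. The equation for $u$ thus becomes $\partial_tp_N=-aN^{-\gamma}v(p_N)\cdot e_2$. Since $b$ is steady,
$$F_N=aN^{-\gamma}v(b)\cdot\nabla p_N+aN^{-\gamma}v(p_N)\cdot(\nabla b-e_2)+v(p_N)\cdot\nabla p_N .$$
Using (\ref{taylor}) with $|x|=|y|/N$, we obtain
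$$|F_N|\leq CN^{-\sigma}\Big(N^{-\gamma}|y||\nabla u|+N^{-1}|y||v(u)|+N^{1+\gamma-\sigma}|v(u)||\nabla u|\Big).$$
The functions $u$ and $v(u)$ are Schwartz in $y$, uniformly for $t\in[0,T]$, because $\hat u$ is supported away from the origin. Taking the $L^2$ norm in $x=y/N$ contributes one more factor $N^{-1}$.
\end{proof}

We can now pass to true solutions. In the following statement it is important that the interval $I$ is chosen before $\eta$.

\begin{theorem}\label{block}
Given $\epsilon,K>0$ and $t_*\in(0,T]$, there is an open interval $I\ni t_*$ with the following property. For every $\eta\in(0,\rho]$ there are $R>0$ and $f\in C_c^\infty(D_R)$ such that
\begin{equation}\label{small}
\|f\|_{C^{k,\beta}}<\epsilon,\qquad\|f\|_{H^s}<\eta,
\end{equation}
and every $g\in\mathcal B$ with $g=f$ on $D_R$ satisfies
$$[\Phi_tg]>K\qquad\text{for all }t\in I\cap[0,T].$$
\end{theorem}

\begin{proof}
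Take $a$ and $u$ from Lemma \ref{profile}, with $K+2$ in place of $K$. There is $\zeta\in Z$ with $\langle u(t_*),\zeta\rangle>K+2$. By continuity, $\langle u(t),\zeta\rangle>K+2$ for $t$ in an open interval $I\ni t_*$.

Now let $\eta$ be given, and put $f_N=\bar w_N(0)$. Scaling in (\ref{pseudo}) gives
$$\|f_N\|_{C^{k,\beta}}\leq[u(0)]+C(N^{-\gamma}+N^{-\beta}),\qquad\|f_N\|_{H^s}\leq C(N^{-\gamma}+N^{s-\sigma-1}).$$
Since $[u(0)]<\epsilon$ and $s<\sigma+1$, the function $f_N$ satisfies (\ref{small}) for large $N$. In particular $f_N\in\mathcal B$. We test the solution against the function $\zeta_N\in Z$ from (\ref{zetaN}):
$$\langle\Phi_tf_N,\zeta_N\rangle=\langle u(t),\zeta\rangle+aN^{-\gamma}\langle b,\zeta_N\rangle+\langle\Phi_tf_N-\bar w_N(t),\zeta_N\rangle .$$
The second term is at most $aN^{-\gamma}[b]$ in absolute value. By Lemmas \ref{stability} and \ref{source}, the third is at most $CN^{-\sigma-1-\kappa}\|\zeta_N\|_{L^2}=CN^{-\kappa}\|\zeta\|_{L^2}$ in absolute value. We can therefore fix $N$ so large that $f_N$ satisfies (\ref{small}) and
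$$\langle\Phi_tf_N,\zeta_N\rangle>K+1\qquad\text{for all }t\in I\cap[0,T].$$

Let $r$ be the radius given by Lemma \ref{locality} for $f_N$ and $\zeta_N$; any larger radius works as well. As $r\to\infty$, the functions $\chi(\cdot/r)f_N$ converge to $f_N$ in every $H^n$, hence in $H^s$ and in $C^{k,\beta}$. So we may assume that $f:=\chi(\cdot/r)f_N$ satisfies (\ref{small}). Set $R=2r$. If $g\in\mathcal B$ equals $f$ on $D_R$, then it equals $f_N$ on $D_r$, and for $t\in I\cap[0,T]$
\[
[\Phi_tg]\geq\langle\Phi_tg,\zeta_N\rangle\geq\langle\Phi_tf_N,\zeta_N\rangle-1>K.\qedhere
\]
\end{proof}

\section{Strong ill-posedness and non-existence}

\begin{proof}[Proof of Theorem \ref{thm1}]
Replace $T$ by $\max(T,t_*)$, apply Theorem \ref{block} with $\eta=\rho$, and take $w_0=g=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For each integer $K\geq1$ and each $t_*\in(0,T]$, Theorem \ref{block} with $\epsilon/3$ in place of $\epsilon$ provides an open interval containing $t_*$. For fixed $K$, countably many of these intervals cover $(0,T]$. List the selected intervals for all $K$ in one sequence $(I_j)_{j\geq1}$, and let $K_j$ be the value of $K$ attached to $I_j$. Then
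\begin{equation}\label{cover}
\sup\{K_j:t\in I_j\}=\infty\qquad\text{for every }t\in(0,T].
\end{equation}
Let $R_j$ and $f^{(j)}\in C_c^\infty(D_{R_j})$ be given by Theorem \ref{block} for $I_j$ and $\eta=2^{-j}\rho$. Choose points $z_j$ such that the discs $z_j+D_{R_j}$ are at distance at least $1$ from each other, and define
$$w_0=\sum_{j\geq1}f^{(j)}(\cdot-z_j).$$
This function is smooth and $\|w_0\|_{H^s}\leq\sum_j2^{-j}\rho=\rho$. Thus $w(t)=\Phi_tw_0$ exists on $[0,T]$ and is the unique solution in $H^s$. Each point lies in at most one disc, so a difference $\partial^\alpha w_0(x)-\partial^\alpha w_0(x')$ involves at most two terms of the sum. Consequently
$$\|w_0\|_{C^{k,\beta}}\leq\sup_j\|f^{(j)}\|_{C^k}+2\sup_j[f^{(j)}]\leq\epsilon .$$

Finally, the translate $g_j=w_0(\cdot+z_j)$ belongs to $\mathcal B$ and equals $f^{(j)}$ on $D_{R_j}$. Theorem \ref{block} gives
$$[w(t)]=[\Phi_tg_j]>K_j\qquad\text{for }t\in I_j\cap[0,T].$$
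By (\ref{cover}), $\|w(t)\|_{C^{k,\beta}}=\infty$ for every $t\in(0,T]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J. L. Bona and J.-C. Saut. Dispersive blowup of solutions of generalized Korteweg--de Vries equations. \emph{J. Differential Equations} 103 (1993), 3--57.

\bibitem{BL} J. Bourgain and D. Li. Strong illposedness of the incompressible Euler equation in integer $C^m$ spaces. \emph{Geom. Funct. Anal.} 25 (2015), 1--86.

\bibitem{CCCGW} D. Chae, P. Constantin, D. C\'ordoba, F. Gancedo and J. Wu. Generalized surface quasi-geostrophic equations with singular velocities. \emph{Comm. Pure Appl. Math.} 65 (2012), 1037--1066.

\bibitem{CJO} D. Chae, I.-J. Jeong and S.-J. Oh. Illposedness via degenerate dispersion for generalized surface quasi-geostrophic equations with singular velocities. arXiv:2308.02120.

\bibitem{CJK} Y.-P. Choi, J. Jung and J. Kim. On well/ill-posedness for the generalized surface quasi-geostrophic equations in H\"older spaces. arXiv:2405.01245.

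\bibitem{CMT} P. Constantin, A. Majda and E. Tabak. Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar. \emph{Nonlinearity} 7 (1994), 1495--1533.

\bibitem{CLMZ} D. C\'ordoba, J. Lucas-Manch\'on and L. Mart\'inez-Zoroa. Strong ill-posedness and nonexistence in Sobolev spaces for generalized-SQG. \emph{Nonlinearity} 38 (2025).

\bibitem{CMZ1} D. C\'ordoba and L. Mart\'inez-Zoroa. Non existence and strong ill-posedness in $C^k$ and Sobolev spaces for SQG. \emph{Adv. Math.} 407 (2022); arXiv:2107.07463.

\bibitem{CMZ2} D. C\'ordoba and L. Mart\'inez-Zoroa. Non-existence and strong ill-posedness in $C^{k,\beta}$ for the generalized Surface Quasi-geostrophic equation. \emph{Comm. Math. Phys.} 405 (2024); arXiv:2207.14385.

\bibitem{EM} T. M. Elgindi and N. Masmoudi. $L^\infty$ ill-posedness for a class of equations arising in hydrodynamics. \emph{Arch. Ration. Mech. Anal.} 235 (2020), 1979--2025.

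\bibitem{HKZ} W. Hu, I. Kukavica and M. Ziane. Sur l'existence locale pour une \'equation de scalaires actifs. \emph{C. R. Math. Acad. Sci. Paris} 353 (2015), 241--245.

\bibitem{JK} I.-J. Jeong and J. Kim. Strong ill-posedness for SQG in critical Sobolev spaces. \emph{Anal. PDE} 17 (2024); arXiv:2107.07739.

\bibitem{KL} A. Kiselev and X. Luo. The $\alpha$-SQG patch problem is illposed in $C^{2,\beta}$ and $W^{2,p}$. \emph{Comm. Pure Appl. Math.} 78 (2025), 742--820.

\bibitem{Li} D. Li. On Kato--Ponce and fractional Leibniz. \emph{Rev. Mat. Iberoam.} 35 (2019), 23--100.

\bibitem{Stein} E. M. Stein. \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals.} Princeton University Press, 1993.

\bibitem{Wu} J. Wu. Solutions of the 2D quasi-geostrophic equation in H\"older spaces. \emph{Nonlinear Anal.} 62 (2005), 579--594.

\end{thebibliography}

\end{document}
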